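\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\prusa}{Pr{\r{u}}{\v s}a}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Self-embedding, Parikh and Chomsky--Sch\"utzenberger theorems for picture grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Three classical theorems for picture grammars}
\institute{}
\maketitle

\begin{abstract}
Three classical theorems relate context-free string languages to regular ones: Chomsky's self-embedding theorem, Parikh's theorem, and the Chomsky--Sch\"utzenberger representation. We prove all three for tile grammars, which include the Kolam, \prusa{}, grid and regional picture grammars, with tiling systems in the role of finite automata. A picture language is tiling recognizable if and only if it has a tile grammar that is never self-embedding along a single dimension; recursion that shrinks both dimensions needs no restriction. Every tile grammar language has the same sizes and letter counts as a recognizable one, so the two models coincide on a one-letter alphabet. Every tile grammar language is a projection of the intersection of a local language with a two-dimensional Dyck language, made of non-crossing horizontal and vertical Dyck words. These projections form exactly the closure of the family under projection and intersection with local languages. All three results come from one geometric fact: a tiling system can verify a hierarchy of nested rectangles of unbounded depth.
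\end{abstract}

\section{Introduction}

Much of the theory of context-free (CF) string languages rests on three theorems that measure their distance from the regular ones. A grammar without self-embedding generates a regular language \cite{Chomsky}. Every CF language is letter-equivalent to a regular one \cite{Parikh}. Every CF language is an image of a Dyck language filtered by a local one \cite{CS}.

In two dimensions (2D), the role of finite automata is commonly given to the \emph{tiling systems} (TS) of Giammarresi and Restivo \cite{GR}. For the context-free level many models have been proposed. Pradella, Cherubini and Crespi Reghizzi \cite{PCC} arranged the Kolam, \prusa{}, grid, matrix and regional grammars in one hierarchy, topped by the \emph{tile grammars} (TG) of \cite{TRG}, which also generate all TS languages. Yet little of the three theorems has been carried over to any of these models.

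The closest earlier result is due to Cherubini, Crespi Reghizzi, Pradella and San Pietro \cite{CCPS}. They proved that a TG language is recognizable by a tiling system if its grammar is non-recursive, or is a \emph{corner grammar}, where recursion is confined to a corner of the rewritten area. Central recursion was understood in examples: the Chinese boxes of \cite{TRG} were first believed not to be recognizable, and a tiling system for them was found later \cite{SAT}. More recently, Crespi Reghizzi, Restivo and San Pietro \cite{Dyck} judged that no existing picture grammar has formal properties as rich as those of CF string grammars. They proposed to \emph{define} CF picture languages by the Chomsky--Sch\"utzenberger formula, compared four candidate Dyck languages, and left the resulting families for later study. We know of no Parikh theorem for pictures, even for one-letter Kolam grammars. These are far from trivial, since their emptiness problem is undecidable \cite{PR}.

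We prove the three theorems for the whole family of tile grammars.
\begin{itemize}
\item A language is recognizable iff it has a tile grammar without \emph{straight} self-embedding, that is, self-embedding that preserves the height or the width (Theorem~\ref{th:self}).
\item Every TG language has the same picture sizes and letter counts as a recognizable language. On one letter, tile grammars and tiling systems are equivalent (Theorem~\ref{th:parikh}).
\item Every TG language is a projection of the intersection of a local language with a 2D Dyck language. The languages of this form are exactly the projections of intersections of TG languages with local ones (Theorem~\ref{th:cs}).
\end{itemize}
Thus all that tile grammars add to tiling systems is the one-dimensional nesting of brackets.

The obstacle is that unboundedly many nested rectangles of a derivation may share a side, so their outlines cannot all be drawn with a finite alphabet. We draw only the new cuts made at each step. One must then rule out false drawings, in which a cut stops at a line made by one of its own descendants. By planar duality this becomes a connectivity condition, which we check with the interlaced spanning trees introduced by Reinhardt \cite{Reinhardt}. The result is in the spirit of Mozes's theorem \cite{Mozes} that substitution tilings can be enforced by local rules. Here, however, a step may cut a rectangle into any number of parts of arbitrary sizes.

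Section~\ref{s:def} fixes the definitions. Section~\ref{s:hier} shows that hierarchies of rectangles are recognizable, and Section~\ref{s:layer} turns derivations into such hierarchies. The three theorems are proved in Section~\ref{s:main}. Section~\ref{s:comp} draws consequences for other language families, and a summary closes the paper.

\section{Basic definitions}\label{s:def}

Our notation follows \cite{GR,PCC}. A \emph{picture} of size $(m,n)$ is an array of letters with $m\ge1$ rows and $n\ge1$ columns, and $\hat p$ is the picture $p$ surrounded by the symbol $\#$. A \emph{tile} is a picture of size $(2,2)$, and $\llbracket p\rrbracket$ is the set of tiles occurring in $p$. A tile set $\theta$ defines the \emph{local} language $LOC(\theta)=\{p\mid\llbracket\hat p\rrbracket\subseteq\theta\}$. A \emph{projection} is a letter-to-letter map. Projections of local languages are called \emph{recognizable} and form the family $\LL(TS)$. We write $p\obar q$ for $p$ placed to the left of $q$, and $p\ominus q$ for $p$ placed above $q$. Simplot's closure $L^{**}$ \cite{Simplot} consists of the pictures that can be partitioned into rectangles, each holding a picture of $L$.

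We also view a picture as a grid of unit squares, with its \emph{edges} and \emph{points}. An edge is \emph{inner} if it separates two squares, and a point is inner if it is not on the border. We show recognizability in the usual way: guess labels from a finite set on squares, edges and points, check conditions on windows of bounded size, and erase the labels. This covers running finite automata along marked segments, and treating each pixel as a block of $4\times4$ smaller squares.

\begin{definition}
A subrectangle of a rectangle $R$ \emph{touches} a side of $R$ if one of its own sides lies on it. A partition of $R$ into rectangles is \emph{proper} if no part touches two opposite sides of $R$. The \emph{shape} of a rectangle of size $(m,n)$ is $(\min(m,2),\min(n,2))$.
\end{definition}

A tile is \emph{concave} if exactly three of its entries are equal to the same symbol, other than $\#$. In a picture without concave tiles, the maximal connected sets of equal pixels are rectangles. We call them its \emph{regions}.

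\begin{definition}[\cite{PCC}]
A \emph{tile grammar} $G=(\Sigma,N,S,R)$ has terminals $\Sigma$, nonterminals $N$, an axiom $S\in N$, and a finite set $R$ of rules. A rule is either $A\to a$ with $a\in\Sigma$, or $A\to\omega$ with $\omega$ a set of non-concave tiles over $N\cup\{\#\}$.

A \emph{derivation tree} of a picture $p$ is a tree of rectangles labelled by nonterminals. Its root is the domain of $p$, labelled $S$. A leaf labelled $A$ is a pixel holding a letter $a$ with $A\to a$ in $R$. The children of an internal node labelled $A$ are the regions, with their labels, of a picture $s\in LOC(\omega)$ covering that node, for some rule $A\to\omega$. The language $L(G)$ consists of the pictures that have a derivation tree, and $\LL(TG)$ is the family of these languages.
\end{definition}

\begin{definition}
A tile grammar is \emph{straight self-embedding} if some derivation tree has a node $u$ and a descendant $v$ with the same nonterminal, such that either
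\begin{itemize}
\item $v$ has the height of $u$ and touches neither its left nor its right side, or
\item $v$ has the width of $u$ and touches neither its top nor its bottom side.
\end{itemize}
\end{definition}

On one-row pictures this is the usual self-embedding.

\begin{example}\label{ex:one}
The grammar of \cite{PCC} for pictures with palindromic rows is straight self-embedding. Non-recursive grammars and corner grammars are not. Neither is a grammar whose variable size rules only rename a nonterminal or make proper partitions, although a nonterminal may then recur many times in the middle of its own rectangle. Closure under both concatenations also needs no straight self-embedding: use alternately a rule that makes two or more vertical slabs and a rule that makes two or more horizontal slabs.
\end{example}

We use two results on strings. Parikh's theorem \cite{Parikh} says that for every CF language there is a regular language having the same words up to permutation of their letters. A \emph{Dyck word} over $k$ pairs of brackets and $k$ neutral letters is a word that is well bracketed once the neutral letters are erased. Okhotin \cite{Okhotin} proved that every CF language is a letter-to-letter image of the intersection of a regular language with the set of these Dyck words, for some $k$.

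\section{Hierarchies of rectangles}\label{s:hier}

This section involves no grammar. It will be applied to a grid finer than that of the picture, so we call the unit squares \emph{cells}. Grids have at least two rows and two columns. We fix a finite set of colours.

\begin{definition}
A \emph{hierarchy} is a tree of coloured rectangles. Its root is the whole grid, its leaves are single cells, and the children of every internal node form a proper partition of that node.

For a node $u$, let $Z(u)\subseteq\{\mathit{top},\mathit{bottom},\mathit{left},\mathit{right}\}$ be the set of sides of its parent that $u$ touches; for the root it is empty. The \emph{record} of $u$ consists of its colour and $Z(u)$. The sides of $u$ not named in $Z(u)$ are \emph{fresh}.
\end{definition}

The \emph{skeleton} $K_v$ of an internal node $v$ is the set of edges that separate two of its children. Every inner edge lies in exactly one skeleton. An edge of $K_v$ with an endpoint on the boundary of $v$ is a \emph{leg}, directed towards that endpoint. Its other endpoint is interior to $v$, because $v$ has at least two rows and two columns. All other edges, including those of the border, are \emph{level}.

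\begin{definition}
The \emph{drawing} of a hierarchy marks each edge as level or as a leg with its direction. It labels each edge of $K_v$ with the record of $v$ (the \emph{owner record}) and with the records of the children of $v$ on its two sides (the \emph{side records}). A border edge has one side record, that of the root.
\end{definition}

\begin{theorem}\label{th:hier}
The set of drawings of hierarchies is recognizable.
\end{theorem}

We first characterize drawings by five conditions, of which four are local. We then deal with the fifth.

\subsection{A characterization of drawings}

Consider an arbitrary labelling of the edges by marks and records as above. An edge is \emph{attached} to both its endpoints, except that a leg is not attached to the endpoint towards which it is directed. The edges attached to a point divide its neighbourhood in the grid into \emph{sectors}.

\begin{description}
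\item[(D1)] Border edges are level and all carry the same record, with $Z=\emptyset$. An inner edge with an endpoint on the border is a leg directed to the border.
\item[(D2)] The edges attached to an inner point are two collinear ones, or three, or four. They have the same owner record. The two edges bounding a sector have the same side record there, which we call the record of the sector.
\item[(D3)] No set $Z$ contains two opposite sides. The side record below a horizontal inner edge does not contain $\mathit{top}$, and both side records of an upward leg contain $\mathit{top}$. The rotated conditions hold for the other three sides.
\end{description}

By (D1) and (D2), every sector measures $90$ or $180$ degrees, and every leg arrives in the middle of a $180$-degree sector. A \emph{wall} is a maximal run of horizontal edges, seen from above or from below, that are joined through $180$-degree sectors on that side. An \emph{anchor} is a vertical leg whose left side record contains $\mathit{left}$, and which is directed downwards if its owner record contains $\mathit{top}$, and upwards otherwise.

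\begin{description}
\item[(D4)] The owner record of an anchor equals the record of the sector in which it arrives. No two anchors arrive at the same wall.
\item[(D5)] No closed path contains a leg, where a path may follow level edges in either direction and legs in their own direction.
\end{description}

Conditions (D1)--(D3) are local, and (D4) is checked by a finite automaton along each wall.

\begin{lemma}\label{l:char}
A labelling is a drawing iff it satisfies (D1)--(D5).
\end{lemma}

\begin{proof}
Take the drawing of a hierarchy. Conditions (D1) and (D3) are immediate. For an inner point $x$, let $v(x)$ be the smallest node having $x$ in its interior. The edges attached to $x$ are exactly the edges of $K_{v(x)}$ at $x$, which gives (D2). A level inner edge does not change $v(x)$. A leg from $x$ leads to the border, or to a point $y$ such that $v(y)$ is a proper ancestor of $v(x)$. This gives (D5).

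The walls are the fresh horizontal sides of the nodes, seen from inside. Each belongs to only one node, since a fresh side does not lie on the boundary of the parent. An internal node $u$ has exactly one anchor in its skeleton. It is the leftmost leg ending on the top side of $u$ if that side is fresh. Otherwise it is the leftmost leg ending on the bottom side, which is then fresh. In both cases it arrives at a wall of $u$. This gives (D4).

Conversely, assume (D1)--(D5). A \emph{frame} is a connected component of the inner points under level edges, together with the edges attached to its points. Every inner edge lies in exactly one frame, and by (D2) a frame has a single owner record. By (D5) we can order the frames so that each leg ends on the border or at a point of an earlier frame.

We add the frames in this order and maintain a tree of rectangles with records, in which all partitions are proper. The invariant is that the frames added so far are the skeletons of the internal nodes, labelled as in the definition of a drawing. The points of these frames are then the inner points on the boundaries of the current leaves. Initially the tree is the root alone, with the record given by (D1).

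Let $F$ be the next frame. Its points are connected and avoid the boundaries of the leaves, so they lie in the interior of one leaf $Q$. Its legs end on the boundary of $Q$. By (D2), $F$ has no loose end and no reflex corner inside $Q$, so it cuts $Q$ into rectangles. Also by (D2), the side record facing such a part is constant along any connected portion of its boundary inside $Q$.

Suppose a part touches both the top and the bottom of $Q$. It has a vertical side in $F$, and both ends of this side are legs. Its record then contains $\mathit{top}$ and $\mathit{bottom}$, against (D3). The same holds for left and right, so the partition is proper. Hence the boundary of each part inside $Q$ is connected, and the part has a well-defined record. The set $Z$ in this record is correct by (D3). For instance, a part touching the top of $Q$ is beside an upward leg of $F$, and any other part is below a horizontal edge of $F$.

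It remains to show that the owner record $r$ of $F$ is the record of $Q$. As in the first half of the proof, $F$ has an anchor. Say it is directed upwards; the other case is symmetric. It arrives at a point $y$ of the border or of an earlier frame. The sector at $y$ belongs to a node $f$ of the current tree, and $y$ lies on the top side of $f$, which is fresh and forms one wall. The node $f$ contains the two cells beside the anchor, so it is $Q$ or an ancestor of $Q$. By (D4) its record is $r$.

If $f\ne Q$, then $f$ is internal. Its skeleton is an earlier frame with owner record $r$, and so has an upward anchor too. Both anchors arrive at the top side of $f$, against (D4). Thus $f=Q$, and the invariant is preserved.

When all frames have been added, every inner edge lies on the boundary of a leaf. So the leaves are single cells. \qed
\end{proof}

\subsection{Checking the global condition}

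Given a labelling that satisfies (D1)--(D3), define a directed graph $\Gamma$ on the cells. Each leg gives an arc between the two cells that it separates. The direction of the arc is that of the leg, turned clockwise by a right angle. A cell is a \emph{base} if, at its top-left corner, it fills a $90$-degree sector whose record has $Z=\emptyset$. Consider the condition
\begin{description}
\item[(D6)] In $\Gamma$, every cell can reach a base and can be reached from a base.
\end{description}

\begin{lemma}\label{l:dual}
Every drawing satisfies (D6). Conversely, (D1)--(D3) and (D6) imply (D5).
\end{lemma}

\begin{proof}
In a hierarchy, call \emph{rim} of a node the set of its cells that lie along its boundary. Let $v$ be internal. The edge between two consecutive cells of its rim has an endpoint on the boundary of $v$. It lies in the skeleton of $v$ or of a descendant, so it is a leg directed to that boundary. Hence the arcs of $\Gamma$ run clockwise all around the rim, and the rim is strongly connected.

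If $Z(u)\neq\emptyset$, the rim of $u$ meets the rim of its parent. Start from any leaf and climb until a node with $Z=\emptyset$ is reached. All the rims met lie in one strongly connected component, and the last one contains a base. This proves (D6).

For the converse, we first show that every base $b$ is the top-left cell of a rectangle bounded by level edges. For the top-left cell of the grid, take the border. Otherwise start from the sector of $b$ and follow attached edges, keeping the current sector on the right. By (D2) the record on the right never changes. It has $Z=\emptyset$, so by (D3) the walk never meets a leg. It is therefore a boundary walk of a face in the plane graph of level edges. Pushed slightly into that face, it is a simple closed curve that turns only to the right, hence a rectangle.

No arc crosses a level edge. So if two bases lie in the same weakly connected component of $\Gamma$, each is in the rectangle of the other, and they coincide. By (D6), every weakly connected component is then strongly connected. Thus every arc lies on a directed cycle.

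Suppose (D5) fails. Take a leg on a closed path, and a shortest path from its end back to its start. Together they form a simple closed curve that follows all its legs forwards. At least one arc crosses this curve, and all arcs that cross it go from its left to its right. None of them can lie on a directed cycle, a contradiction. \qed
\end{proof}

The next proof uses Reinhardt's method \cite{Reinhardt}; we include it for completeness.

\begin{lemma}\label{l:forest}
Condition (D6) is recognizable.
\end{lemma}

\begin{proof}
Every cell can reach a base iff one can choose an outgoing arc at each non-base cell without creating a directed cycle. The other half of (D6) is symmetric. Two cells are joined by at most one arc. So it suffices to certify that a given set $E$ of adjacencies between cells is a forest.

Let each cell, except the top-left one, point to an adjacent cell. Let each inner point of the grid point to an adjacent point. Require that no two objects point at each other, that every adjacency in $E$ is used by a pointer, and that no cell pointer crosses a point pointer. These conditions are local.

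If $E$ is a forest, extend it to a spanning tree of the cells, directed to the top-left cell. The edges that this tree does not cross connect every inner point to the border, and shortest such paths give the point pointers.

Conversely, suppose that pointers of either kind form a cycle, and choose one enclosing the least area. A cycle of cells encloses an inner point. A cycle of inner points encloses a cell other than the top-left one. The sequence of pointers starting there cannot leave the cycle and never stops, so it runs into a smaller cycle. This is impossible. Hence the cell pointers form a tree, which contains $E$. \qed
\end{proof}

By Lemmas~\ref{l:char} and~\ref{l:dual}, the drawings are exactly the labellings that satisfy (D1)--(D4) and (D6). With Lemma~\ref{l:forest}, this proves Theorem~\ref{th:hier}.

\section{Layered derivations}\label{s:layer}

A derivation tree need not be a hierarchy, because a child may have the full height or width of its parent. We now isolate such steps, and then make them proper by refining the grid.

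\subsection{A normal form}

Fix a tile grammar $G=(\Sigma,N,S,R)$. Let $\Theta$ be the finite set of all sets of non-concave tiles over $N\cup\{\#\}$. A \emph{symbol} is a pair $(Y,\sigma)$, where $Y\in N\cup\Theta$ and $\sigma$ is a shape. The tiles of a bordered picture filled with a single nonterminal $B$ depend only on $B$ and on the shape. We may therefore define the following \emph{renamings}:
\begin{itemize}
\item $(A,\sigma)\to(\omega,\sigma)$, for each rule $A\to\omega$;
\item $(\theta,\sigma)\to(B,\sigma)$, if the pictures of shape $\sigma$ filled with $B$ are in $LOC(\theta)$.
\end{itemize}
We write $\to^*$ for a possibly empty sequence of renamings.

\begin{definition}\label{d:layer}
A \emph{layered tree} is a tree of rectangles, each labelled by a symbol whose second component is its shape. The root has first component $S$. A node labelled $X$ is of one of four kinds.
\begin{itemize}
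\item A \emph{pixel node} is a single pixel holding a letter $a$, where $X\to^*(A,(1,1))$ and $A\to a$ is a rule.
\item A \emph{tile node} is properly partitioned into the regions of some $s\in LOC(\theta)$, where $X\to^*(\theta,(2,2))$. The first component of the symbol of each child is its label in $s$.
\item A \emph{row node} is cut by vertical lines into at least two children, none of them a row node. Its \emph{word} is the sequence of their symbols.
\item A \emph{column node} and its word are defined symmetrically.
\end{itemize}
Let $H=(H_X)$ and $V=(V_X)$ be families of word languages indexed by the symbols. The tree is \emph{legal} for $(H,V)$ if every row node labelled $X$ has its word in $H_X$, and every column node labelled $X$ has its word in $V_X$. The pictures of the legal trees form the language $L(H,V)$.
\end{definition}

\begin{proposition}\label{p:normal}
There are families $H,V$ of CF languages with $L(G)=L(H,V)$. If $G$ is not straight self-embedding, these languages can be chosen regular.
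\end{proposition}

\begin{proof}
\emph{Splitting a rule.} Let $b$ be the column made of two symbols $\#$. A word $\theta_1\cdots\theta_k$ over $\Theta$, with $k\geq2$, \emph{fits} $\theta\in\Theta$ if the following two conditions hold.
\begin{enumerate}
\item Every tile of $\theta_i$ is in $\theta$, except possibly those with left column $b$ when $i>1$, and those with right column $b$ when $i<k$.
\item Suppose $u\obar b\in\theta_i$ and $b\obar u'\in\theta_{i+1}$, where the columns $u,u'\ne b$ have $\#$ in the same places. Then $u\obar u'\in\theta$, and no nonterminal of $u$ equals the one beside it in $u'$.
\end{enumerate}
The words that fit $\theta$ form a regular language. If $\theta_1\cdots\theta_k$ fits $\theta$ and the pictures $t_i\in LOC(\theta_i)$ have equal heights, then $t_1\obar\cdots\obar t_k\in LOC(\theta)$, and its regions are those of the $t_i$.

Conversely, let $s\in LOC(\theta)$ have several regions, at least one of full height. Cut $s$ along the vertical sides of all its full-height regions, obtaining $t_1,\dots,t_k$. Each piece is a single region or has no full-height region, and of two consecutive pieces at least one is a single region. We claim that $\llbracket\hat t_1\rrbracket\cdots\llbracket\hat t_k\rrbracket$ fits $\theta$. Condition~1 is clear. For condition~2, suppose that $t_{i+1}$ is a single region; the other case is symmetric. Then $u'$ is determined by the places of $\#$ in it. So it is the column standing beside $u$ in $\hat s$, and the two lie in different regions.

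Define a \emph{split derivation} as a tree of rectangles labelled by symbols with correct shapes, with $S$ at the root, and built from these steps:
\begin{description}
\item[(a)] a terminal rule of $G$, applied to a pixel;
\item[(b)] a renaming;
\item[(c)] a \emph{row step}, which cuts $(\theta,\sigma)$ by vertical lines into $(\theta_1,\sigma_1),\dots,(\theta_k,\sigma_k)$, where $\theta_1\cdots\theta_k$ fits $\theta$; or the symmetric \emph{column step};
\item[(d)] a cut of $(\theta,\sigma)$ into the regions of some $s\in LOC(\theta)$, if these form a proper partition.
\end{description}
By induction, the subtree below a node $(\theta,\sigma)$ amounts to choosing some $s\in LOC(\theta)$ and deriving a picture from each of its regions. So split derivations yield only pictures of $L(G)$.

Conversely, a derivation tree of $G$ is refined into a split derivation by treating each picture $s$ recursively. If $s$ is one region, rename. Otherwise, if it has a full-height region, make the row step described above. Otherwise, if it has a full-width region, make the symmetric column step. In the remaining case use (d).

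\smallskip\noindent
\emph{Grouping steps.} Renamings and row steps form a CF string grammar with regular right parts over the symbols. In a row step we require $\sigma=(i,2)$ for some $i$, and all $\sigma_j$ to have first component $i$. Let $H_X$ be the set of sentential forms of length at least two derived from $X$. This is a CF language. Define $V_X$ symmetrically.

In a split derivation, merge each sequence of renamings with the step that follows it. Then merge each maximal connected group of row steps into one node, and likewise for column steps. The result is a legal layered tree. Conversely, a legal layered tree expands into a split derivation. Hence $L(G)=L(H,V)$.

\smallskip\noindent
\emph{The regular case.} We adapt the classical argument for strings. Follow a path downwards in a derivation tree of the string grammar. A \emph{round} is completed as soon as, since the previous round, the path has entered both a child that is not the first and a child that is not the last. Let $H^d_X\subseteq H_X$ consist of the words having a tree in which no path completes more than $d$ rounds.

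The language $H_X^d$ is regular. To see this, annotate each node with a state, made of the number of completed rounds and the event, if any, already seen in the current round. There are finitely many states, and a path never returns to a state it has left. Depending on the state, a row step preserves it for no child, or only for the last child, or only for the first. So, by induction from the later states to the earlier ones, the languages for each state satisfy a right-linear or left-linear system with regular coefficients.

Now take a split derivation that refines a derivation tree of $G$, and a path within one group of row steps. A piece without full-height regions ends the group. So between any two row steps the path passes through a node of the original tree. Suppose the path completes $|N|+2$ rounds. Take such a node just after each of the first $|N|+1$ rounds. Two of these nodes have the same nonterminal. They have the same height and are separated by a whole round, so the lower one touches neither vertical side of the upper one. This is a straight self-embedding.

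If $G$ has none, we may therefore replace $H_X$ by $H_X^{|N|+1}$ without losing any picture. The same applies to $V_X$. \qed
\end{proof}

\subsection{From layered trees to hierarchies}

Replace each pixel by a \emph{block} of $4\times4$ cells. A rectangle of cells is \emph{trimmed} if it is obtained from the blocks of a rectangle of pixels by removing at most one line of cells along each side. It then has size at least $(2,2)$, and it determines the rectangle of pixels.

The idea is to give every row node a line of single cells, its \emph{bus}, along one horizontal side. Its other children then no longer have full height.

We use one colour called \emph{plain}, and \emph{node colours}. A node colour consists of a symbol and one of the four kinds. For a pixel node or a tile node, it also gives a letter $a$ or a tile set $\theta$ allowed by Definition~\ref{d:layer}. For a row node it gives a horizontal side, and for a column node a vertical side.

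\begin{definition}
A \emph{plan} is a hierarchy on a grid of blocks in which the root has a node colour with first component $S$, all plain nodes are leaves, and every internal node $v$ satisfies the following conditions.
\begin{description}
\item[(E1)] Edges separating two non-plain children lie on the lines between blocks.
\item[(E2)] If $v$ has pixel kind, its declared shape is $(1,1)$, its children are plain, and no edge of $K_v$ lies on a line between blocks.
\item[(E3)] Suppose $v$ has row kind and side $\mathit{top}$. Its plain children are exactly those that touch its top side, and they lie in the first line of their blocks; they form the \emph{bus}. The other children are not of row kind, and no two of them are separated by a horizontal edge. The declared shape of $v$ is $(i,2)$, where $i$ is the first component of the declared shape of each non-plain child. The other three sides are treated symmetrically.
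\item[(E4)] If $v$ has tile kind, with tile set $\theta$, its declared shape is $(2,2)$ and it has no plain child. The symbols of its children have first components in $N$. Writing these nonterminals on the corresponding pixels gives a picture $s\in LOC(\theta)$, whose regions are the children.
\end{description}
\end{definition}

The last sentence of (E4) makes sense because every non-plain node is trimmed. This follows by induction from the root: cuts lie on the lines between blocks, and by (E3) a bus is laid only along a side from which nothing has been removed.

\begin{proposition}\label{p:plan}
The drawings of plans, read with one letter per block, form a recognizable language. The non-plain nodes of every plan represent a layered tree, and every layered tree is represented by a plan.
\end{proposition}

\begin{proof}
Consider a plan. By (E2), a node of pixel kind lies within one block. By (E3), the non-plain children of a node of row kind stand side by side. There are at least two of them, since the partition is proper. By induction from the leaves, all declared shapes are the true shapes of the rectangles of pixels. So the plan represents a layered tree.

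We check that the conditions on plans are local conditions on drawings, so that Theorem~\ref{th:hier} applies. Every child of $v$ is displayed on an edge of $K_v$, together with the colour of $v$. This settles everything except the last sentence of (E4). That the children are the regions of $s$ means that the two nonterminals beside each edge of $K_v$ differ. The tiles of $\hat s$ are of three sorts.
\begin{itemize}
\item A tile that involves several children and no $\#$ is displayed by the sectors at a corner of blocks lying on $K_v$.
\item A tile that involves two children and $\#$ is displayed by a leg of $K_v$.
\item The tiles that involve only one child $u$, and possibly $\#$, are determined by the nonterminal of $u$, its shape and $Z(u)$. All of these are in its record.
\end{itemize}
So membership of all the tiles in $\theta$ is checked locally.

Finally, take a layered tree. For each row node choose a horizontal side that is not on the boundary of its parent. One exists, because the parent is a column node or a tile node; for the root choose either. Do the same for column nodes. Going down from the root, give each node the cells of its blocks that are not in the bus of a proper ancestor. Let its own bus, if it needs one, be its line of cells along the chosen side.

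By induction, each node is trimmed and has lost no cells along the sides that are not on the boundary of its parent. Thus every bus lies where (E3) requires. Make the cells of the buses and of the pixel nodes plain leaves. All the resulting partitions are proper, and we have a plan. \qed
\end{proof}

In the drawing of a plan, the letter of each pixel is displayed at the centre of its block. The symbol and the word of a row or column node are displayed along the run of edges between its bus and its other children. A finite automaton can be run along each such run, which gives the following.

\begin{proposition}\label{p:reg}
If all the languages $H_X$ and $V_X$ are regular, then $L(H,V)$ is recognizable.
\end{proposition}

\section{The three theorems}\label{s:main}

\subsection{Self-embedding}

\begin{theorem}\label{th:self}
A picture language is recognizable iff it is generated by a tile grammar that is not straight self-embedding.
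\end{theorem}

\begin{proof}
Such a grammar generates a recognizable language by Propositions~\ref{p:normal} and~\ref{p:reg}. Conversely, every recognizable language has a non-recursive tile grammar \cite{TRG,PCC}. One rule produces a picture of the local language, with a chessboard colouring added so that its regions are single pixels, and terminal rules apply the projection. \qed
\end{proof}

\subsection{Letter equivalence}

Let $\Psi(p)$ be the vector made of the height of $p$, its width, and the number of occurrences of each letter.

\begin{theorem}\label{th:parikh}
For every $L\in\LL(TG)$ there is a recognizable language $L'$ with $\Psi(L')=\Psi(L)$. In particular, $\LL(TG)=\LL(TS)$ on a one-letter alphabet.
\end{theorem}

\begin{proof}
Write $L=L(H,V)$ by Proposition~\ref{p:normal}. By Parikh's theorem, choose regular languages $H'_X$ and $V'_X$ having the same words as $H_X$ and $V_X$ up to permutation. The language $L'=L(H',V')$ is recognizable by Proposition~\ref{p:reg}.

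The children of a row node have equal heights, so they can be permuted, each carrying its subtree with it. The same holds for a column node. Such a permutation changes the size, symbol and kind of no node. It also preserves the arrangement of the children within every tile node. Hence it gives another layered tree, with the same value of $\Psi$. By permuting at every row and column node, we can turn a tree legal for $(H,V)$ into one legal for $(H',V')$, and conversely.

On one letter, $\Psi(p)$ determines $p$, so $L'=L$. \qed
\end{proof}

\subsection{Dyck representation}

\begin{definition}
Take two disjoint copies of the alphabet with $k$ pairs of brackets and $k$ neutral letters, called \emph{horizontal} and \emph{vertical}, and $k$ further \emph{blank} letters. Let $W_k$ consist of the one-row pictures that spell a horizontal Dyck word, the one-column pictures that spell a vertical Dyck word, and the blank pixels. The \emph{2D Dyck language} is $D_k=W_k^{**}$.
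\end{definition}

Equivalently, a picture is in $D_k$ iff every maximal run of horizontal letters in a row, and every maximal run of vertical letters in a column, is a Dyck word. Unlike the Dyck crosswords of \cite{Dyck}, these words never cross one another.

\begin{theorem}\label{th:cs}
The following are equivalent for a picture language $L$, where $\pi$ ranges over projections and $\theta$ over tile sets.
\begin{enumerate}
\item $L=\pi(D_k\cap LOC(\theta))$ for some $k$, $\pi$, $\theta$.
\item $L=\pi(W^{**}\cap LOC(\theta))$ for some CF Kolam language $W$ and some $\pi$, $\theta$.
\item $L=\pi(L'\cap LOC(\theta))$ for some $L'\in\LL(TG)$ and some $\pi$, $\theta$.
\end{enumerate}
In particular, every TG language has a representation of the first form.
\end{theorem}

\begin{proof}
The language $W_k$ is a CF Kolam language, so 1 implies 2.

CF Kolam languages are in $\LL(TG)$ \cite{TRG,PCC}. Moreover, $\LL(TG)$ is closed under Simplot's closure. Indeed, add a new axiom that is rewritten by the set of all non-concave tiles over six new nonterminals and $\#$, and let each of the six be renamed to the old axiom. Every partition into rectangles arises in this way, since its adjacency graph is planar and so can be coloured with six colours. Thus 2 implies 3.

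Local languages are closed under intersection and inverse projection. So to prove that 3 implies 1, it suffices to represent a TG language $L=L(H,V)$. We start from the recognizable language of Proposition~\ref{p:plan}, whose pictures have the sizes of the original ones. We must enforce that the words on the buses are legal.

\smallskip\noindent
\emph{Tracks.} The \emph{track} of a bus is the set of pixels whose blocks it meets. It is the first or last row of its row node, or the first or last column of its column node, and it has at least two pixels. Its \emph{core} is obtained by removing its two end pixels. If two tracks meet, one of their nodes is a descendant of the other. This has two consequences.

First, the cores of a horizontal and a vertical track are disjoint. Suppose, by symmetry, that the row node is the ancestor. A common pixel lies in its first or last row, hence in the first or last row of the column node. So that pixel is an end of the vertical track.

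Second, if two horizontal tracks meet, the track of the descendant lies within a single child of the ancestor. Buses are disjoint, and horizontal ones use the first or last line of cells of a block. So at most two horizontal tracks pass through a pixel. Hence the maximal horizontal tracks are disjoint, and each carries one outer bus together with a sequence of inner buses, each inner bus lying within one child. Maximal tracks are locally identifiable: two consecutive pixels are in the same one iff some bus passes from one to the other. The same holds vertically.

\smallskip\noindent
\emph{One CF condition per track.} A pushdown automaton reading the blocks of a maximal horizontal track can check the words of all its buses. It guesses which line holds the outer bus, and simulates an automaton for the corresponding $H_X$. It consumes the symbol of each child at the first pixel of that child. When an inner bus begins, it suspends this simulation and runs the automaton for the inner word on top of the stack. It clears that part of the stack when the inner bus ends.

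By a local condition, copy the letters of the two end pixels of each maximal track into the first and last pixels of its core. Tracks with an empty core are checked directly. Legality now says that the annotated core of every maximal horizontal track lies in one fixed CF language, and similarly for vertical tracks. All these cores are pairwise disjoint.

\smallskip\noindent
\emph{Brackets.} By Okhotin's theorem, each of the two CF languages is a letter-to-letter image of a set of Dyck words intersected with a regular language. Guess a horizontal or vertical letter on every pixel of these cores, and a blank elsewhere. Check locally that each core spells a word of the regular language and has the right image.

Two cores in the same row are separated by the end pixels of their tracks, which carry no horizontal letter. So the maximal runs of horizontal letters are exactly the horizontal cores, and likewise vertically. We have obtained an alphabet $\Delta$, a tile set $\theta$ over it, and projections $\pi,\delta$ such that
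\[
L=\pi\bigl(LOC(\theta)\cap\delta^{-1}(D_k)\bigr).
\]

It remains to absorb $\Delta$ into the Dyck alphabet. Make one new pair of brackets for every $(\gamma,\gamma')\in\Delta^2$ such that $\delta(\gamma)$ and $\delta(\gamma')$ are the opening and closing brackets of one pair. Give it the same orientation as that pair, and map its two brackets to $\gamma$ and $\gamma'$. For every $\gamma$ with $\delta(\gamma)$ neutral or blank, make a new letter of the same sort and map it to $\gamma$. This projection $g$ maps the Dyck pictures over the new letters onto $\delta^{-1}(D_k)$. Therefore $L$ is the image under $\pi g$ of their intersection with the local language $g^{-1}(LOC(\theta))$. We can pad the new alphabet to that of some $D_{k'}$ with letters that the local language forbids. \qed
\end{proof}

We denote by $\LL(CS)$ the family described in Theorem~\ref{th:cs}. It is the smallest family that contains $\LL(TG)$ and is closed under projection and under intersection with local languages. By form 1, its languages of one-row pictures are exactly the CF languages of non-empty words. By forms 2 and 3, it is also obtained from Kolam, \prusa{} or regional grammars in the same way, once Simplot's closure is allowed.

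\section{Comparison with other language families}\label{s:comp}

Regional tile grammars and tiling systems are incomparable in general \cite{PCC}. Theorem~\ref{th:parikh} shows that this fails on one letter: every one-letter Kolam, \prusa{} or regional language is recognizable. It also makes the complexity characterization of one-letter recognizable languages in \cite{BGL} apply to tile grammars. For arbitrary alphabets it gives a necessary condition for having a grammar.

\begin{corollary}\label{c:growth}
For every $L\in\LL(TG)$ there is a constant $c$ with the following property. For each $m$, the widths of the pictures of $L$ of height $m$ form a set accepted by a one-letter nondeterministic automaton with at most $c^m$ states. In particular, this set is ultimately periodic, and its least element, if any, is at most $c^m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:parikh}, $L$ has the same sizes as some local language. Take the columns of height $m$ over the alphabet of that language as states, with one more initial state. \qed
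\end{proof}

For instance, no TG language has exactly the sizes $(m,m!)$, $m\geq1$. The corollary also shows that the local language in form 3 of Theorem~\ref{th:cs} cannot be dropped.

\begin{corollary}
$\LL(TG)$ is not closed under intersection with local languages. Hence it is strictly included in $\LL(CS)$.
\end{corollary}

\begin{proof}
Let $P=\{a^iba^{i+1}b\mid i\ge1\}$. The one-row languages $L_1=P^+$ and $L_2=abP^*a^+b$ are CF, so $L_1\ominus L_2$ is a TG language. Intersect it with the local language of pictures in which vertically adjacent pixels are equal. The rows of the remaining pictures are the words $aba^2b\cdots a^{2t}b$, $t\geq1$. Their lengths do not form an ultimately periodic set. \qed
\end{proof}

So no choice of Dyck languages could make the Chomsky--Sch\"utzenberger formula characterize $\LL(TG)$ itself, since any family given by that formula is closed under intersection with local languages. Among such families containing $\LL(TG)$, the least is $\LL(CS)$.

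Theorem~\ref{th:self} also gives recognizability results without any need to design tiles.

\begin{corollary}
The languages of grid grammars, as defined in \cite{PCC}, are recognizable. The closure of a recognizable language under both concatenations is recognizable.
\end{corollary}

\begin{proof}
Consider the Kolam grammar constructed for a grid grammar in \cite{PCC}, put in binary form. Each nonterminal either generates rows or columns without self-embedding, or generates pictures whose height and width determine each other. So there is no straight self-embedding. For the second claim, combine a non-recursive grammar with the alternating rules of Example~\ref{ex:one}. \qed
\end{proof}

\section{Summary}

Write $TG_0$ for tile grammars without straight self-embedding. Write $GG$, $CFKG$, $PG$ and $RTG$ for grid, CF Kolam, \prusa{} and regional tile grammars. The first line below is the hierarchy of \cite{PCC}, and the other two lines show what has been added to it.
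\[
\begin{array}{c}
\LL(GG)\subset\LL(CFKG)\subset\LL(PG)\subset\LL(RTG)\subset\LL(TG),\\[5pt]
\LL(GG)\subseteq\LL(TG_0)=\LL(TS)\subset\LL(TG)\subset\LL(CS),\\[5pt]
\LL(TG)=\LL(TS)\quad\text{on a one-letter alphabet.}
\end{array}
\]

A derivation of a tile grammar consists of a part that a tiling system can verify, and of CF words written along lines that do not cross. Bounding the self-embedding in these words gives Theorem~\ref{th:self}, permuting their letters gives Theorem~\ref{th:parikh}, and replacing them by brackets gives Theorem~\ref{th:cs}.

Two questions remain. We have not compared $\LL(CS)$ with the families that arise from the four Dyck languages of \cite{Dyck}. Also, Section~\ref{s:hier} depends on planarity, and we do not know whether Theorem~\ref{th:hier} holds in three dimensions.

\end{document}
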